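\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{condition}{Condition}
\renewcommand{\thecondition}{A\arabic{condition}}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\tP}{\widetilde{\mathbb P}}
\newcommand{\tE}{\widetilde{\mathbb E}}
\newcommand{\cL}{\mathcal L}
\newcommand{\cF}{\mathcal F}
\newcommand{\cX}{\mathcal X}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\bM}{\mathbf M}
\newcommand{\one}{\mathbf 1}
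\newcommand{\ee}{\varepsilon}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\tr}{tr}

\title{A spectrum of Kesten exponents and first passage times\\ for multivariate perpetuity sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kesten's theorem gives the tail of the perpetuity $V=\sum_{n\geq1}M_1\cdots M_{n-1}Q_n$ in $\R^d$ only on the closed cone of dominant eigenvectors of the matrix products. We determine the tail outside this cone, for Zariski dense matrices and vectors $Q_n$ with a rapidly decreasing density that is positive near the origin. The Kesten exponent is the first of up to $d$ exponents $\alpha_k$, attached to a filtration of $\R^d$ by closed cones $L_k$. For each index of domination $k$, the vector $V$ is regularly varying outside $L_k$. Its index $\alpha_k$ is the zero of a pressure function built from the first $k+1$ singular values, and the limit measure has support $L_{k+1}\setminus L_k$. For generic supports with non-empty interior, and for totally positive matrices, these exponents describe the tail in every direction. In particular, hidden regular variation does occur for irreducible matrices. We also find the law of the first passage time $\tau$ of the partial sums into a target $uA$ in one of the hidden layers. The probability of passage is asymptotic to $Cu^{-\alpha_k}\log u$, which exceeds the tail of $V$ by a logarithmic factor. The conditioned law of large numbers fails: $\tau/\log u$ converges to a uniform distribution, and a local limit theorem holds.
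\end{abstract}

\noindent\textit{MSC2020:} Primary 60H25, 60G70; secondary 60B20, 60F05, 60K15.

\noindent\textit{Keywords:} multivariate perpetuity sequences, hidden regular variation, first passage time, products of random matrices, domination.

\section{Introduction and main results}

\subsection{Introduction}

Fix $d\geq2$ and give $\R^d$ its Euclidean norm $|\cdot|$. For $g\in GL_d(\R)$, let $\sigma_1(g)\geq\dots\geq\sigma_d(g)$ be the singular values, so that $\|g\|=\sigma_1(g)$, and let $\lambda_1(g)\geq\dots\geq\lambda_d(g)$ be the moduli of the eigenvalues. Take i.i.d.\ pairs $(M_n,Q_n)_{n\geq1}$ in $GL_d(\R)\times\R^d$, whose two components may be dependent. Put $\Pi_0=I$ and $\Pi_n=M_1\cdots M_n$.

This paper concerns the perpetuity sequence, its limit, and its first passage time into a dilated target $A\subset\R^d$:
\[
V_n=\sum_{j=0}^{n-1}\Pi_jQ_{j+1},\qquad V=V_\infty,\qquad \tau_u^A=\inf\{n\geq1:V_n\in uA\}.
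\]
The law of $V$ is the stationary law of the recursion $X_n=M_nX_{n-1}+Q_n$. The book \cite{BDM16} describes its role in time series, risk theory and branching models.

The central result of the subject is due to Kesten \cite{Kes73}, with later versions in \cite{Gol91,AM12,GL16,CM18}. Under irreducibility and moment assumptions, $u^{\alpha_0}\PP(V\in u\,\cdot)$ converges to a non-zero measure, where $\alpha_0>0$ solves $\lim_n(\EE\|\Pi_n\|^{\alpha_0})^{1/n}=1$. The limit measure lives on the closure $L_1$ of the set of dominant eigenvectors of the products. For an open set of models, which includes those with uniformly positive entries, $L_1$ is a proper subset of $\R^d$. It may even be a Cantor set of lines. For a target $A$ away from $L_1$, Kesten's theorem says only that $\PP(V\in uA)=o(u^{-\alpha_0})$.

A second power law outside the support of the first is called hidden regular variation \cite{Res02}. For diagonal matrices, asymptotic independence of the coordinates was found in \cite{MW22,Dam21}, and Damek and Mentemeier \cite{DM25} recently proved hidden regular variation away from the axes. That paper is the closest to our results on tails. Its introduction expresses the view that the phenomenon cannot occur when the matrices act irreducibly.

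Conditioned limit theorems for first passage times were proved for $d=1$ by Buraczewski et al.\ \cite{BCDZ16,BDZ18}. Mentemeier and Xiao \cite{MX23}, whose work is our starting point, obtained them for nonnegative matrices and vectors, with a half-space or the complement of a ball as the target. These targets meet $L_1$. Conditioned on being finite, the passage time then satisfies a law of large numbers on the scale $\log u$ and a central limit theorem.

We show that both the tail and the passage time behave differently outside $L_1$. The Kesten exponent is the first member of a spectrum of tail exponents, much as the Furstenberg--Kesten exponent is the first member of the Lyapunov spectrum. The exponents are attached to a filtration $\{0\}=L_0\subset L_1\subset\dots\subset L_d=\R^d$ by closed cones, and each comes with an exact power law (Theorem \ref{Thm_Tail}). For generic supports with interior, no direction is left out (Theorem \ref{Thm_Complete}). In every layer beyond the first, the passage probability has an extra factor $\log u$, and the passage time is asymptotically uniform (Theorems \ref{Thm_Passage} and \ref{Thm_LLT}).

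The mechanism is the following. If $\sigma_{k+1}(\Pi_m)$ is of order $u$, then $V$ is spread over an ellipsoid whose $k$ longest axes are much longer than $u$ and lie close to $L_k$. To reach a target away from $L_k$, the components along these axes have to be unusually small. This has probability about $u^k/(\sigma_1\cdots\sigma_k)$, which explains the weight \eqref{Def_W} below. Afterwards the increments of $V_n$ remain much larger than $u$ for a time of order $\log u$, and each of them gives a new chance to land in the target.

Several tools are adapted from earlier work. The change of measure follows Kesten \cite{Kes73} and Guivarc'h and Le Page \cite{GL16}. We add to it an inverse Jacobian, as in the volume estimates of Bowen and Ruelle \cite{BR75}. The martingale in Lemma \ref{Lem_Eigen} is a weighted form of the one in \cite{GR85,GL16}. Splitting a perpetuity at its dominant term appears for $d=1$ in \cite{ESZ09}, and selecting that term by normalized weights is in the spirit of \cite{SY00}. Theorem \ref{Thm_Complete} is related to the description of semigroups with interior in \cite{ST95}, and its proof uses perturbation ideas from \cite{BDP03}.

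\subsection{Assumptions and preliminaries}

Let $K\subset GL_d(\R)$ be the support of the law of $M_1$. Write $K^n$ for the set of products of $n$ elements of $K$, and $\Gamma=\bigcup_{n\geq1}K^n$.

\begin{condition}\label{A1}
We have $\EE\|M_1\|^s<\infty$ for all $s>0$ and $\EE\|M_1^{-1}\|^s<\infty$ for some $s>0$. The Lyapunov exponent $\chi=\lim_n\frac1n\EE\log\|\Pi_n\|$ is negative.
\end{condition}

\begin{condition}\label{A2}
The Zariski closure of $\Gamma$ contains $SL_d(\R)$.
\end{condition}

Condition \ref{A2} makes $\Gamma$ strongly irreducible on every exterior power $\wedge^j\R^d$. It holds if $K$ has non-empty interior, and it allows $K$ to be finite.

\begin{condition}\label{A3}
Given $M_1=g$, the vector $Q_1$ has a density $q(g,\cdot)$, and $\sup_{g,x}(1+|x|)^sq(g,x)<\infty$ for all $s>0$. There is $c_0>0$ such that $q(g,x)\geq c_0$ whenever $|x|\leq c_0$.
\end{condition}

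A matrix $g$ is loxodromic if $\lambda_1(g)>\dots>\lambda_d(g)$. Its attracting flag consists of the spans of its first $j$ eigenvectors, $0\leq j\leq d$. We use two known consequences of \ref{A2}. They depend only on the image of $\Gamma$ in $PGL_d(\R)$, so they follow from the statements for $SL_d(\R)$.
\begin{itemize}
\item[(F1)] The semigroup $\Gamma$ contains loxodromic elements. The closure $\cF$ of the set of their attracting flags is $\Gamma$-invariant, and it is contained in every non-empty closed $\Gamma$-invariant set of complete flags \cite{Ben97,BQ16}.
\item[(F2)] For each $j$, the numbers $\log\lambda_j(gh)-\log\lambda_j(g)-\log\lambda_j(h)$, with $g,h,gh\in\Gamma$ loxodromic, generate a dense subgroup of $\R$ \cite[Theorem 7.4]{BQ16}.
\end{itemize}
Let $\cL_j$ be the compact set of $j$-dimensional subspaces that occur in flags of $\cF$, and put $L_j=\bigcup_{E\in\cL_j}E$. These sets are closed cones, and
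\[
\{0\}=L_0\subset L_1\subset\dots\subset L_d=\R^d.
\]

We call $k\in\{1,\dots,d-1\}$ an \emph{index of domination} of $K$ if there are $C>0$ and $\theta\in(0,1)$ such that
\begin{equation}\label{Dom}
\sigma_{k+1}(g)\leq C\theta^n\sigma_k(g)\quad(g\in K^n),\qquad
\|\wedge^kg\|\,\|\wedge^kh\|\leq C\|\wedge^k(gh)\|\quad(g,h\in\Gamma).
\end{equation}
For compact $K\subset GL_d(\R)$ this is the usual notion. In that case the first inequality is equivalent to the existence of a strictly invariant multicone, and it implies the second; see \cite[Theorem B]{BG09} and \cite{BM15}. Let $\Theta=\Theta(K)$ consist of $0$ and the indices of domination. For $k\in\Theta$ and $s\geq0$, define
\begin{equation}\label{Def_W}
W_{k,s}(g)=\frac{\sigma_{k+1}(g)^{s+k}}{\sigma_1(g)\cdots\sigma_k(g)},\qquad
\Lambda_k(s)=\lim_{n\to\infty}\frac1n\log\EE W_{k,s}(\Pi_n),
\end{equation}
and $\alpha_k=\sup\{s>0:\Lambda_k(s)<0\}$. For $k=0$ this is Kesten's exponent.

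\begin{lemma}\label{Lem_Indices}
Assume \ref{A1} and \ref{A2}, and let $k\in\Theta$. Then $L_k\neq L_{k+1}$, the function $\Lambda_k$ is well defined, finite and convex, $\alpha_k>0$, and $\Lambda_k<0$ on $(0,\alpha_k)$. If $\alpha_k<\infty$, then $\Lambda_k(\alpha_k)=0$. If $\lambda_{k+1}(g)>1$ for some $g\in\Gamma$, then $\alpha_k<\infty$. If $j<k$ and $j\in\Theta$, then $\alpha_j<\alpha_k$ unless both are infinite.
\end{lemma}

The proof is in Section \ref{Sec_Dom}.

\subsection{Tail asymptotics}

A Borel set $A\subset\R^d$ is \emph{$k$-separated} if $\inf_{x\in A}\dist(x,L_k)/(1+|x|)>0$. The compact space
\[
\cX_k=\{(E,v):E\in\cL_k,\ v\in E^\perp,\ |v|=1\}
\]
parametrizes the half-planes $E+\R_+v$ of dimension $k+1$.

\begin{theorem}\label{Thm_Tail}
Assume \ref{A1}, \ref{A2} and \ref{A3}, and let $k\in\Theta$. If $\alpha_k<\infty$, there is a Radon measure $\eta_k$ on $\R^d\setminus L_k$, with support exactly $L_{k+1}\setminus L_k$, such that
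\begin{equation}\label{Tail}
\lim_{u\to\infty}u^{\alpha_k}\,\PP(V\in uA)=\eta_k(A)<\infty
\end{equation}
for every $k$-separated set $A$ with $\eta_k(\partial A)=0$. For some finite measure $\vartheta_k$ on $\cX_k$,
\begin{equation}\label{Form_eta}
\int f\,d\eta_k=\int_{\cX_k}\int_0^\infty\int_Ef(y+av)\,dy\,\frac{da}{a^{\alpha_k+k+1}}\,\vartheta_k(dE,dv).
\end{equation}
If $\alpha_k=\infty$, then $\PP(V\in uA)=O(u^{-s})$ for all $s>0$ and all $k$-separated sets $A$.
\end{theorem}

For $k=0$, the convergence \eqref{Tail} is the theorem of Kesten and of Guivarc'h and Le Page \cite{GL16}. The cases $k\geq1$ are the new ones. By \eqref{Form_eta}, the measure $\eta_k$ is homogeneous of degree $-\alpha_k$.

\subsection{Completeness of the spectrum}

If $\Theta=\{0,\dots,d-1\}$, the layers $L_{k+1}\setminus L_k$, $k\in\Theta$, clearly cover $\R^d\setminus\{0\}$. The next result gives the same conclusion for supports with interior, apart from borderline cases.

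\begin{theorem}\label{Thm_Complete}
Suppose that the interior of $K$ contains a non-empty compact set $K_0$ with $\Theta(K_0)=\Theta(K)$. Then the sets $L_{k+1}\setminus L_k$, $k\in\Theta$, form a partition of $\R^d\setminus\{0\}$.
\end{theorem}

The hypothesis is generic in the following sense. Let $K_\delta\subset GL_d(\R)$ be the closed $\delta$-neighborhood of an arbitrary non-empty compact set. Since $\Theta(K_\delta)$ decreases with $\delta$, the hypothesis holds for $K=K_\delta$ with at most $d-1$ exceptional values of $\delta>0$.

Under this hypothesis, \ref{A1} and \ref{A3}, we therefore know the tail in every direction. Each unit vector $x$ lies in $L_{k+1}\setminus L_k$ for exactly one $k\in\Theta$. If $\alpha_k<\infty$, then for all small $\delta>0$ outside a countable set,
\[
\PP\Big(|V|>u,\ \Big|\frac V{|V|}-x\Big|<\delta\Big)\sim C_{x,\delta}\,u^{-\alpha_k},\qquad 0<C_{x,\delta}<\infty.
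\]
If $\alpha_k=\infty$, this probability decays faster than any power. For such supports, Kesten's theorem covers all directions if and only if there is no index of domination.

\subsection{Limit theorems for first passage times}

For $k\in\Theta$ with $\alpha_k<\infty$, introduce the tilted Lyapunov exponents
\begin{equation}\label{Def_chi}
\chi_{k,j}=\lim_{n\to\infty}\frac{\EE[W_{k,\alpha_k}(\Pi_n)\log\sigma_j(\Pi_n)]}{n\,\EE W_{k,\alpha_k}(\Pi_n)},\qquad1\leq j\leq d,
\end{equation}
and the constants
\begin{equation}\label{Def_rho}
\rho_k=\frac1{\chi_{k,k+1}},\qquad\rho_k'=\rho_k+\frac{\rho_k\chi_{k,1}-1}{|\chi|}.
\end{equation}
Lemma \ref{Lem_Tilt} shows that the limits exist and that $\chi_{k,k+1}>0$. For $k\geq1$, \eqref{Dom} gives $\chi_{k,1}>\chi_{k,k+1}$, and hence $\rho_k<\rho_k'$.

\begin{theorem}\label{Thm_Passage}
Assume \ref{A1}, \ref{A2} and \ref{A3}. Let $k\in\Theta$ with $k\geq1$ and $\alpha_k<\infty$. Let $A$ be $k$-separated, with $\eta_k(A)>0$ and $\eta_k(\partial A)=0$. Then, as $u\to\infty$,
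\[
\PP(\tau_u^A<\infty)\sim(\rho_k'-\rho_k)\,\eta_k(A)\,u^{-\alpha_k}\log u.
\]
Conditioned on $\{\tau_u^A<\infty\}$, the variable $\tau_u^A/\log u$ converges in law to the uniform distribution on $[\rho_k,\rho_k']$.
\end{theorem}

We deduce Theorem \ref{Thm_Passage} from a local limit theorem.

\begin{theorem}\label{Thm_LLT}
Under the assumptions of Theorem \ref{Thm_Passage}, let $n=n(u)$ be positive integers such that $n/\log u\to\beta\in[0,\infty)$. Then
\[
\lim_{u\to\infty}u^{\alpha_k}\,\PP(\tau_u^A=n)=
\begin{cases}\eta_k(A)&\text{if }\rho_k<\beta<\rho_k',\\ 0&\text{if }\beta<\rho_k\text{ or }\beta>\rho_k'.\end{cases}
\]
\end{theorem}

\begin{remark}
The lower bound in \ref{A3} is used only to identify the support of $\eta_k$. Some condition of this kind is needed, because $V$ stays in the positive orthant when $M_1$ and $Q_1$ are nonnegative. The existence of a density is used throughout, and we make no claim for singular $Q_1$.
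\end{remark}

\subsection{Examples}

\begin{example}[Positive matrices and signed increments]\label{Ex_Pos}
Let the entries of $M_1$ be i.i.d., with mean less than $1/d$ and a bounded density whose support is $[a,b]$, where $a>0$ and $b>a+1$. Let $Q_1$ be an independent standard Gaussian vector. Then \ref{A1}, \ref{A2} and \ref{A3} hold.

The entries of any matrix in $\Gamma$ are uniformly comparable to each other. Together with Birkhoff's contraction of the Hilbert metric, this gives $1\in\Theta$. Choose $a<a'<b'<b$ with $b'-a'>1$, and let $g$ have diagonal entries $b'$ and all other entries $a'$. Then $\lambda_1(g)>\lambda_2(g)=\dots=\lambda_d(g)>1$. Hence $\Theta=\{0,1\}$ and $\alpha_1<\infty$, and Theorem \ref{Thm_Complete} with $K_0=\{g\}$ gives $L_2=\R^d$. So there are exactly two tail exponents. The second is determined by
\[
\lim_{n\to\infty}\Big(\EE\,\frac{\sigma_2(\Pi_n)^{\alpha_1+1}}{\sigma_1(\Pi_n)}\Big)^{1/n}=1.
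\]
Every line in $\cL_1$ is spanned by a strictly positive vector. Therefore $A=\{x:x_1>1,\ x_2<0\}$ is $1$-separated, and $\eta_1(\partial A)=0$ by \eqref{Form_eta}. This target describes a large loss in one line of business while another line shows a gain. We obtain $\PP(V\in uA)\sim Cu^{-\alpha_1}$ with $C>0$, although each coordinate of $V$ has tail exponent $\alpha_0<\alpha_1$. The passage time into $uA$ is asymptotically uniform.
\end{example}

\begin{example}[A full spectrum]
Let $M_1=RB$, where $B$ takes finitely many values, all of whose minors are strictly positive. Let $R$ be an independent lognormal variable, with $\EE\log R$ so small that $\chi<0$, and assume \ref{A2} and \ref{A3}. The argument of Example \ref{Ex_Pos} applies to every $\wedge^kB$, so $\Theta=\{0,\dots,d-1\}$. There are $d$ distinct exponents $\alpha_0<\dots<\alpha_{d-1}<\infty$, and $V$ has an exact power tail in every direction.
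\end{example}

\section{Proof of Theorem \ref{Thm_Tail}}

In this section we fix $k\in\Theta$ and drop the index $k$ from $W_{k,s}$, $\Lambda_k$, $\alpha_k$, $\rho_k$, $\eta_k$, $\vartheta_k$ and $\cX_k$. The letters $c,C$ denote positive constants that may change from line to line, and $\asymp$ means comparability up to such constants. We put $\Delta(g)=\sigma_{k+2}(g)/\sigma_{k+1}(g)$, with $\sigma_{d+1}=0$.

When $k=0$, we have $E=\{0\}$ below. Integration over $E$ is then evaluation at $0$, Jacobians equal $1$, estimates on $g|_E$ are void, and we take $\theta=1/2$.

\subsection{Consequences of domination}\label{Sec_Dom}

For a subspace $E$, let $\pi_E$ be the orthogonal projection onto $E$, and let $x^E=x-\pi_Ex$. On $k$-dimensional subspaces we use the distance
\[
\mathbf d(E,E')=\|\pi_E-\pi_{E'}\|=\max_{x\in E',\,|x|\leq1}|x^E|.
\]
Let $J(g,E)$ be the absolute Jacobian of $g:E\to gE$. Let $\bar g:E^\perp\to(gE)^\perp$ be the map $z\mapsto(gz)^{gE}$, which represents the action of $g$ on the quotient by $E$. The subspace $E$ will be clear from the context. Both $J$ and $\bar g$ are multiplicative under composition.

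\begin{lemma}\label{Lem_Geom}
Uniformly in $n\geq0$, $g\in K^n$ and $E,E'\in\cL_k$,
\begin{gather}
J(g,E)\asymp\|\wedge^kg\|,\qquad\|(g|_E)^{-1}\|\leq\frac C{\sigma_k(g)},\qquad\|g^{-1}\pi_{gE}\,g\|\leq C,\label{Geom1}\\
\|\bar g\|\leq C\sigma_{k+1}(g),\qquad\|\wedge^2\bar g\|\leq C\sigma_{k+1}(g)^2\Delta(g),\qquad\mathbf d(gE,gE')\leq C\theta^n\mathbf d(E,E').\label{Geom2}
\end{gather}
\end{lemma}

\begin{proof}
Suppose that $E$ belongs to the attracting flag of a loxodromic $h\in\Gamma$. Then $\wedge^kh^{2j}/\|\wedge^kh^{2j}\|$ tends to an operator of norm one with image $\wedge^kE$. Applying \eqref{Dom} to $gh^{2j}$ gives $J(g,E)\geq c\|\wedge^kg\|$. Such subspaces $E$ are dense in $\cL_k$, so the first estimate follows.

The bounds on $(g|_E)^{-1}$, $\bar g$ and $\wedge^2\bar g$ now follow from
\[
J(g,E)\,\|(g|_E)^{-1}\|\leq\|\wedge^{k-1}g\|,\qquad J(g,E)\,\|\wedge^i\bar g\|\leq\|\wedge^{k+i}g\|.
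\]
By Cramer's rule, the coordinates of $g^{-1}\pi_{gE}\,gx$ in an orthonormal basis of $E$ have modulus at most $\|\wedge^kg\|\,|x|/J(g,E)\leq C|x|$. Finally, a unit vector $x\in E'$ satisfies $|(gx)^{gE}|\leq C\sigma_{k+1}(g)\mathbf d(E,E')$ and $|gx|\geq c\,\sigma_k(g)$. This gives the last estimate.
\end{proof}

\begin{proof}[Proof of Lemma \ref{Lem_Indices}]
The $(k+1)$-th eigenvector $x$ of a loxodromic $g\in\Gamma$ lies in $L_{k+1}$ and is non-zero. For $k\geq1$ it is not in $L_k$, since otherwise \eqref{Geom1} would give $|g^nx|\geq c\,\sigma_k(g^n)|x|$ for all $n$.

We have $W_s(g)=\|\wedge^{k+1}g\|^{s+k}\|\wedge^kg\|^{-s-k-1}$, so $W_s(gh)\leq CW_s(g)W_s(h)$ on $\Gamma$. Hence $\Lambda$ exists. It is convex by H\"older's inequality, and finite because $\|g^{-1}\|^{-s-k}\|g\|^{-k}\leq W_s(g)\leq\|g\|^s$. If $k\geq1$, then $\Lambda(0)\leq\log\theta<0$. If $k=0$, then $\Lambda(0)=0$, and $\Lambda(s)<0$ for small $s>0$ because $\chi<0$. By convexity, $\alpha>0$ and $\Lambda<0$ on $(0,\alpha)$, and $\Lambda(\alpha)=0$ if $\alpha<\infty$.

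For $j<k$ we have $W_{k,s}/W_{j,s}=\prod_{i=j+1}^k(\sigma_{i+1}/\sigma_i)^{s+i}$. Thus $\Lambda_k\leq\Lambda_j+\log\theta$, which proves the monotonicity of the exponents.

Suppose that $g\in K^l$ and $\lambda_{k+1}(g)>1$. All matrices close to $g$ preserve a cone around the expanding subspace of $g$, and expand its vectors in an adapted norm. So for some $a>1$, with probability at least $c^n$, we have $\sigma_{k+1}(\Pi_{ln})\geq ca^n$ and $\|\Pi_{ln}\|\leq C^n$. It follows that $\Lambda(s)>0$ for large $s$.
\end{proof}

\subsection{Transfer operators}

Until the last step of this section we assume $\alpha<\infty$. Put $\gamma=\alpha+k$, $b=\min(1,\alpha/4)$ and $W=W_\alpha$. The semigroup $\Gamma$ acts on $\xi=(E,v)\in\cX$ by $g\xi=(gE,\bar gv/|\bar gv|)$. For $\operatorname{Re}z>0$, define
\[
w_z(g,\xi)=\frac{|\bar gv|^{z+k}}{J(g,E)},\qquad P_z\varphi(\xi)=\EE[w_z(M_1,\xi)\varphi(M_1\xi)].
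\]
Since $w_z(gh,\xi)=w_z(g,h\xi)w_z(h,\xi)$, the same formula with $\Pi_n$ in place of $M_1$ gives $P_z^n$.

Let $F_\xi=E\oplus\R v$, and let $\omega_\xi\in\wedge^{k+1}F_\xi$ be a unit vector, defined up to sign. With $\hat g=\wedge^{k+1}g/\|\wedge^{k+1}g\|$, Lemma \ref{Lem_Geom} gives, for real $s>0$,
\begin{equation}\label{w_W}
w_s(g,\xi)\asymp W_s(g)\,|\hat g\omega_\xi|^{s+k}\leq W_s(g).
\end{equation}
Give $\cX$ the distance $\mathbf d(E,E')+|v-v'|$. Let $\cB$ be the Banach space of $b$-H\"older functions on $\cX$, with H\"older seminorm $[\varphi]$.

\begin{lemma}\label{Lem_DF}
For $s=\operatorname{Re}z>\alpha/2$, $n\geq1$ and $\varphi\in\cB$,
\[
[P_z^n\varphi]\leq C\,\EE\big[W_s(\Pi_n)(\Delta(\Pi_n)+\theta^n)^b\big]\,[\varphi]+C\,\EE[W_s(\Pi_n)]\,\|\varphi\|_\infty,
\]
where $C$ is locally bounded in $z$ and does not depend on $n$.
\end{lemma}

\begin{proof}
Let $g\in K^n$ and $\sigma=\sigma_{k+1}(g)$, and let $\xi=(E,v)$ and $\xi'=(E',v')$ be at distance $\delta$. Put $x=(gv)^{gE}$ and $x'=(gv')^{gE'}$. By symmetry we may assume $|x'|\leq|x|$.

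By \eqref{Geom1}, $x'=g(v'-e')$ for some $e'\in E'$ with $|e'|\leq C$. The vector $y=(v'-e')^E$ satisfies $|y-v|\leq C\delta$. Its image under $\bar g:E^\perp\to(gE)^\perp$ is $(x')^{gE}$, which lies within $\mathbf d(gE,gE')|x'|\leq C\theta^n\delta\sigma$ of $x'$. Hence \eqref{Geom2} gives
\[
|x-x'|\leq C\sigma\delta,\qquad|x\wedge x'|\leq C\sigma^2\delta\,(\Delta(g)+\theta^n).
\]
The function $J(g,\cdot)/\|\wedge^kg\|$ is uniformly Lipschitz and bounded below on $\cL_k$. The first inequality therefore yields $|w_z(g,\xi)-w_z(g,\xi')|\leq CW_s(g)\delta^b$.

It remains to bound $w_s(g,\xi')|\varphi(g\xi)-\varphi(g\xi')|$. If $\langle x,x'\rangle\leq0$, then $|x'|\leq C\sigma\delta$, and we get the bound $CW_s(g)\delta^b\|\varphi\|_\infty$. Otherwise the unit vectors along $x$ and $x'$ differ by at most $2|x\wedge x'|/|x'|^2$, and we get the bound
\[
CW_s(g)\,(|x'|/\sigma)^{s+k-2b}\,\delta^b(\Delta(g)+\theta^n)^b\,[\varphi].
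\]
Since $s+k\geq2b$ and $|x'|\leq C\sigma$, taking expectations completes the proof.
\end{proof}

\begin{lemma}\label{Lem_Eigen}
\begin{enumerate}
\item[(i)] Every non-empty closed $\Gamma$-invariant subset of $\cX$ carries a probability measure $\nu$ with $\nu P_\alpha=\nu$. Every probability measure with $\nu P_\alpha=\nu$ satisfies $\int w_\alpha(g,\xi)\nu(d\xi)\asymp W(g)$ on $\Gamma$. In particular, $\EE W(\Pi_n)\asymp1$.
\item[(ii)] There is a strictly positive $r\in\cB$ with $P_\alpha r=r$.
\item[(iii)] We have $\EE[W(\Pi_n)\Delta(\Pi_n)^b]\leq Ce^{-cn}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The Schauder--Tychonoff theorem gives a probability measure $\nu$ on the given set with $\nu P_\alpha=\kappa\nu$ for some $\kappa>0$. The support of any such eigenmeasure is $\Gamma$-invariant. By \ref{A2}, the vectors $\omega_\xi$, $\xi\in\supp\nu$, therefore span $\wedge^{k+1}\R^d$. By compactness, $\int|B\omega_\xi|^\gamma\nu(d\xi)\geq c$ for all operators $B$ of norm one. So \eqref{w_W} gives
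\[
\overline w(g):=\int w_\alpha(g,\xi)\,\nu(d\xi)\asymp W(g).
\]
Thus $\kappa^n\asymp\EE W(\Pi_n)$, and $\kappa=1$ because $\Lambda(\alpha)=0$.

(ii) By (i), \eqref{w_W} and Lemma \ref{Lem_DF}, the functions $P_\alpha^n1$ are bounded in $\cB$. A subsequence of their Ces\`aro means converges uniformly to some $r\in\cB$ with $r\geq0$ and $P_\alpha r=r$. Every $\nu$ as in (i) satisfies $\nu(r)=1$. The set $\{r=0\}$ is closed and $\Gamma$-invariant, so it is empty by (i).

(iii) We may assume $k\leq d-2$. Fix $\nu$ as in (i). The sequence $\overline w(\Pi_n)$ is a positive martingale of mean one. Let $\widehat\PP$ be the law of $(M_n)$ with these densities. Under $\widehat\PP$, the matrices $\mathfrak m(\Pi_n)$, where
\[
\mathfrak m(g)=\frac1{\overline w(g)}\int w_\alpha(g,\xi)\,\omega_{g\xi}\otimes\omega_{g\xi}\,\nu(d\xi),
\]
form a bounded martingale. They therefore converge almost surely. By \eqref{w_W},
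\[
1-\|\mathfrak m(g)\|\asymp\Psi(\hat g),\qquad\Psi(B):=\min_{|\omega|=1}\int|B\omega_\xi|^\gamma\sin^2\angle(B\omega_\xi,\omega)\,\nu(d\xi).
\]
On the compact set of operators of norm one, $\Psi$ is continuous and vanishes exactly at the operators of rank one. Also $\sigma_2(\hat g)=\Delta(g)$. Hence, along any sequence in $\Gamma$, we have $\|\mathfrak m(g)\|\to1$ if and only if $\Delta(g)\to0$.

Fix $\ee>0$ and a loxodromic $h_0\in\Gamma$. Let $\omega_0$ be the dominant eigenvector of $\wedge^{k+1}h_0$. Given $B$ of norm one, \ref{A2} provides $h_1\in\Gamma$ with $B\hat h_1\omega_0\neq0$. For large $j$, the element $h=h_1h_0^j$ then satisfies $\sigma_2(B\hat h)<\ee\,\sigma_1(B\hat h)$. By compactness, finitely many elements $h$ serve all $B$.

Consequently, for each $g\in\Gamma$, one of these elements $h$ satisfies $\Delta(gh')<2\ee$ and $W(gh')\geq cW(g)$ for all $h'$ in a fixed neighborhood of $h$. So under $\widehat\PP$, given $M_1,\dots,M_n$, the ratio $\Delta(\Pi_{n+l})$ falls below $2\ee$ within a bounded number of steps $l$ with probability bounded below. The conditional Borel--Cantelli lemma gives $\liminf_n\Delta(\Pi_n)=0$ almost surely. Since $\mathfrak m(\Pi_n)$ converges, it follows that $\Delta(\Pi_n)\to0$ almost surely.

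Therefore $\EE[W(\Pi_n)\Delta(\Pi_n)^b]\to0$. The function
\[
W(g)\Delta(g)^b=\|\wedge^{k+2}g\|^b\,\|\wedge^{k+1}g\|^{\gamma-2b}\,\|\wedge^kg\|^{b-\gamma-1}
\]
is submultiplicative on $\Gamma$ up to a constant, so the decay is exponential.
\end{proof}

\subsection{Change of measure and renewal theorem}

Let $(M_i',Q_i')_{i\geq1}$ be an independent copy of $(M_i,Q_i)_{i\geq1}$, and put $G_m=M_m'\cdots M_1'$, with $G_0=I$. For a starting point $\xi=(E,v)$, write
\[
\xi_m=(E_m,v_m)=G_m\xi,\qquad S_m=\log|\bar G_mv|.
\]
Let $\tP_\xi$ be the law of the primed sequence whose density on the first $m$ pairs is $w_\alpha(G_m,\xi)r(\xi_m)/r(\xi)$. Under $\tP_\xi$, the sequence $(\xi_m)$ is a Feller chain and $(\xi_m,S_m)$ is a Markov random walk. Given the matrices, the $Q_i'$ are still independent with densities $q(M_i',\cdot)$.

\begin{lemma}\label{Lem_Tilt}
The following statements hold, with constants independent of $\xi$.
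\begin{enumerate}
\item[(i)] We have $\tE_\xi e^{-\alpha S_m/2}\leq Ce^{-cm}$. For each $a>0$, $\sup_t\tE_\xi\big(\sum_me^{-a|S_m-t|}\big)^2\leq C_a$.
\item[(ii)] There is a probability measure $\tP_*$ with $\tP_\xi\leq C\,\tP_*$. For $x>0$,
\[
\tP_\xi\Big(\sup_m\sigma_{k+1}(G_m)e^{-S_m}>x\Big)\leq Cx^{-\gamma}.
\]
\item[(iii)] The limits \eqref{Def_chi} exist. Almost surely under $\tP_\xi$, we have $m^{-1}\log\sigma_j(G_m)\to\chi_{k,j}$ and $S_m/m\to\chi_{k,k+1}>0$, the ratio $\Delta(G_m)$ tends to zero exponentially fast, and $\|M_m'\|+|Q_m'|\leq e^{o(m)}$.
\item[(iv)] If $\varpi$ is a non-zero finite stationary measure of $(\xi_m)$, then $\{F_\xi:\xi\in\supp\varpi\}=\cL_{k+1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The first expectation is at most $C\,\EE W_{\alpha/2}(\Pi_m)$, and $\Lambda(\alpha/2)<0$. Hence $\sum_m\tP_\xi(S_m\leq1)\leq C$. By the strong Markov property, the number of visits of $(S_m)$ to any unit interval has mean at most $C$ and second moment at most $2C^2$. Minkowski's inequality gives the second bound.

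(ii) Take an ergodic stationary probability measure $\varpi_*$ of $(\xi_m)$, and put $\tP_*=\int\tP_\xi\,\varpi_*(d\xi)$. The measure $r^{-1}\varpi_*$ is fixed by $P_\alpha$. By Lemma \ref{Lem_Eigen}(i), the density of $\tP_*$ on the first $m$ pairs is comparable to $W(G_m)$. So $\tP_\xi\leq C\,\tP_*$ by \eqref{w_W}. On the first $m$ pairs, $d\tP_*/d\tP_\xi$ is a positive $\tP_\xi$-martingale comparable to $(\sigma_{k+1}(G_m)e^{-S_m})^\gamma$. Doob's inequality gives the tail bound.

(iii) Under $\tP_*$ the sequence $(M_m')$ is stationary and ergodic. By \ref{A1} and \ref{A3}, the variables $\|M_1'\|$, $|Q_1'|$ and $\log\|(M_1')^{\pm1}\|$ are $\tP_*$-integrable. Kingman's theorem, applied to the exterior powers, shows that $m^{-1}\log\sigma_j(G_m)$ converges to a constant, almost surely and in $L^1$. Comparability of the density with $W(G_m)$ identifies this constant with \eqref{Def_chi}. By (ii) and \eqref{Geom2}, the difference $S_m-\log\sigma_{k+1}(G_m)$ is almost surely bounded. The remaining claims, including $\chi_{k,k+1}>0$, follow from (i), Lemma \ref{Lem_Eigen}(iii) and the Borel--Cantelli lemma.

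(iv) The set on the left is closed and $\Gamma$-invariant, so it contains $\cL_{k+1}$ by (F1). For the converse, \ref{A2} shows that for each $m$ some unit vector $\omega$ representing an element of $\cL_{k+1}$ satisfies $|\hat G_m\omega|\geq c$. The sine of the angle between $\hat G_m\omega$ and $\hat G_m\omega_\xi$ is at most $C\Delta(G_m)/|\hat G_m\omega_\xi|$. This tends to zero $\tP_\xi$-almost surely by (ii) and (iii). Thus the distance from $F_{\xi_m}$ to $\cL_{k+1}$ tends to zero, and stationarity gives the other inclusion.
\end{proof}

\begin{lemma}\label{Lem_Renewal}
There are stationary measures $\varpi_\xi$ of the chain $(\xi_m)$, with masses in $[\rho,C]$, such that for $\varphi\in C(\cX)$ and $\psi\in C_c(\R)$,
\[
\lim_{t\to\infty}\tE_\xi\sum_{m\geq0}\varphi(\xi_m)\psi(S_m-t)=\varpi_\xi(\varphi)\int\psi(x)\,dx.
\]
Moreover, $\varpi_{\xi_m}(\varphi)$ is a $\tP_\xi$-martingale.
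\end{lemma}

\begin{proof}
On $\operatorname{Re}z>\alpha/2$, the operators $P_z$ are locally bounded on $\cB$ and each function $z\mapsto P_z\varphi(\xi)$ is holomorphic. So $z\mapsto P_z$ is holomorphic. For $\operatorname{Re}z=\alpha$, Lemmas \ref{Lem_DF} and \ref{Lem_Eigen} give
\[
\|P_z^n\varphi\|_\cB\leq C_ze^{-cn}\|\varphi\|_\cB+C_z\|\varphi\|_\infty.
\]
The unit ball of $\cB$ is compact in $C(\cX)$, so Hennion's theorem \cite{Hen93} bounds the essential spectral radius of $P_z$ by $e^{-c}$. Hence $I-P_z$ is Fredholm of index zero near the line $\operatorname{Re}z=\alpha$.

We show that $I-P_{\alpha+iy}$ is injective for real $y\neq0$. Otherwise some continuous $\varphi\neq0$ satisfies $\varphi(\xi)=\tE_\xi[e^{iyS_1}\varphi(\xi_1)]$. The set on which $|\varphi|$ is maximal is then closed and $\Gamma$-invariant, and on this set $\varphi(\xi)=|\bar gv|^{iy}\varphi(g\xi)$ for all $g\in\Gamma$. Let $g\in\Gamma$ be loxodromic. By (F1), the set contains a point $\xi=(E,v)$ such that $E$ and $F_\xi$ belong to the attracting flag of $g$. This point is fixed by $g^2$, so $\lambda_{k+1}(g)^{2iy}=1$. Since $g$ was arbitrary, this contradicts (F2).

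By the analytic Fredholm theorem, $(I-P_{\alpha-z})^{-1}$ is meromorphic near the imaginary axis, and its only possible pole on the axis is $0$. For $\varphi\in\cB$ with $\varphi\geq0$, consider the measure $U(dx)=\sum_m\tE_\xi[\varphi(\xi_m);S_m\in dx]$. Since $\Lambda<0$ on $(0,\alpha)$,
\[
\int e^{-zx}U(dx)=r(\xi)^{-1}(I-P_{\alpha-z})^{-1}(r\varphi)(\xi),\qquad0<\operatorname{Re}z<\alpha/2.
\]
By Lemma \ref{Lem_Tilt}(i), this is at most $C\|\varphi\|_\infty/z$ for small $z>0$. So the pole is at most simple. Its residue $\mathcal R$ satisfies $\mathcal RP_\alpha=P_\alpha\mathcal R=\mathcal R$.

The positive functional $\varpi_\xi(\varphi)=r(\xi)^{-1}\mathcal R(r\varphi)(\xi)$ extends to a measure of mass at most $C$. Its mass is at least $\rho$, by Fatou's lemma and $S_m/m\to1/\rho$. The two identities for $\mathcal R$ give stationarity and the martingale property.

The Laplace transform of $U$ restricted to $[0,\infty)$, minus $\varpi_\xi(\varphi)/z$, extends holomorphically across the imaginary axis. The Wiener--Ikehara theorem \cite[Chapter III]{Kor04} then gives $e^{-t}\int_{[0,t]}e^xU(dx)\to\varpi_\xi(\varphi)$. Hence $U(t+\cdot)$ converges vaguely to $\varpi_\xi(\varphi)\,dx$. Lemma \ref{Lem_Tilt}(i) and uniform approximation extend this to all $\varphi\in C(\cX)$.
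\end{proof}

\subsection{Decomposition at the dominant term}

By \eqref{Geom2}, the compact sets $\Pi_n\cL_k$ decrease to a single subspace $E\in\cL_k$, which is a function of $\bM=(M_n)_{n\geq1}$. Put
\[
z_j=(\Pi_jQ_{j+1})^E\quad(j\geq0),\qquad\cH=\sigma\big(\bM,(z_j)_{j\geq0}\big),\qquad p=\gamma+1.
\]
Almost surely, the $z_j$ are non-zero and $\sum_j|z_j|<\infty$. Since $E\subset L_k$, the vector $V_n$ can be far from $L_k$ only through the terms $z_j$. We select a dominant term and integrate out the component along $E$.

Given $\cH$, the vectors $\pi_E\Pi_jQ_{j+1}$ are independent and have densities on $E$. By \ref{A3}, there is a constant $C_1$ such that
\[
q_1(e):=C_1^{-1}(1+|z_0|)^{p+d}\,q(M_1,z_0+e)\leq1,\qquad e\in E.
\]
For $1\leq N\leq\infty$, set
\begin{equation}\label{Def_qN}
q_N(e)=\EE\big[q_1\big(e-\pi_E(V_N-Q_1)\big)\,\big|\,\cH\big],\qquad H=\Big(\int_Eq_1(e)\,de\Big)^{-1}.
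\end{equation}
Then $0\leq q_N\leq1$, and $Hq_N$ is the conditional density of $\pi_EV_N$ given $\cH$. The function $q_2$ is the convolution of a bounded function with an integrable one, so it is uniformly continuous. Since $V_N\to V$, it follows that $q_\infty$ is uniformly continuous and that $q_N\to q_\infty$ uniformly, almost surely.

We now define a measure $\tP$ for both sequences together. Put $\xi_0=(E,v_0)$ with $v_0=z_0/|z_0|$. Weight the law of the unprimed sequence by $H|z_0|^\gamma r(\xi_0)$. Given that sequence, let the primed sequence have law $\tP_{\xi_0}$.

Given $\bM$ and $(Q_j)_{j\geq2}$, the weight turns the density of $z_0$ on $E^\perp$ into
\begin{equation}\label{Dens_z0}
C_1(1+|z|)^{-p-d}|z|^\gamma\,r(E,z/|z|)
\end{equation}
on the set where the original density is positive. This set contains $\{|z|<c_0\}$. It follows that $\tP$ is a finite measure and that $\tP(|z_0|<\ee)\leq C\ee$. By Lemma \ref{Lem_Tilt}(ii), it also follows that
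\begin{equation}\label{Product_Dom}
\text{the $\tP$-law of }\big(\bM,(Q_j)_{j\geq2},(M_i',Q_i')_{i\geq1}\big)\text{ is at most $C$ times its law under }\PP\otimes\tP_*.
\end{equation}

For $i\geq1$ and $j\geq-m$, write
\[
z_{-i}=(G_i^{-1}Q_i')^E,\qquad U_m=S_m+\log|z_0|,\qquad c_{m,j}=e^{-U_m}\bar G_mz_j,
\]
so that $c_{m,0}=v_m$. Define
\begin{equation}\label{Def_T}
T_{m,N}=\sum_{i=1}^mG_i^{-1}\pi_{E_i}\Big(Q_i'+M_i'\sum_{-i<j<N}\bar G_{i-1}z_j\Big)\in E.
\end{equation}
For $f\in C_c(\R^d\setminus L_k)$ and $x\in\R$, put
\[
Y_{m,N}(x)=\frac{e^{-\gamma x}}{r(\xi_m)\sum_j|c_{m,j}|^p}\int_{E_m}f\Big(y+e^x\sum_jc_{m,j}\Big)\,q_N\big(e^{U_m-x}G_m^{-1}y-T_{m,N}\big)\,dy,
\]
where both sums run over $-m\leq j<N$.

\begin{lemma}\label{Lem_Rep}
Let $\cD$ be a measurable set of matrix sequences, and let $\cD_m$ be the event that $(M_m',\dots,M_1',M_1,M_2,\dots)\in\cD$. For $1\leq n\leq\infty$ and $u=e^t$,
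\[
u^\alpha\,\EE[f(V_n/u);\,\bM\in\cD]=\tE\sum_{0\leq m<n}Y_{m,n-m}(U_m-t)\,\one_{\cD_m}.
\]
\end{lemma}

\begin{proof}
We may assume $f\geq0$. Insert $1=\sum_{m<n}|z_m|^p/\sum_{0\leq j<n}|z_j|^p$ in the expectation. In the term of index $m$, replace the driving sequence by the sequence
\[
(M_m',Q_m'),\dots,(M_1',Q_1'),(M_1,Q_1),(M_2,Q_2),\dots,
\]
which has the same law. Put $N=n-m$. Then $E$ becomes $E_m$, and $z_{m+j}$ becomes $\bar G_mz_j$. The inserted weight becomes $1/\sum_j|c_{m,j}|^p$. The vector $V_n$ becomes $X_m$, where $X_0=V_N$ and $X_i=M_i'X_{i-1}+Q_i'$. By induction on $m$,
\[
X_m=G_m(\pi_EV_N+T_{m,N})+\sum_{-m\leq j<N}\bar G_mz_j.
\]

Condition on $\cH$ and on the primed sequence. Only $\pi_EV_N$ remains random, and it has density $Hq_N$. The substitution $y=G_m(\pi_EV_N+T_{m,N})/u$ produces the integral in $Y_{m,N}(U_m-t)$, multiplied by $Hu^k/J(G_m,E)$. Finally,
\[
\frac{u^{\alpha+k}H}{J(G_m,E)}=H|z_0|^\gamma r(\xi_0)\cdot\frac{w_\alpha(G_m,\xi_0)\,r(\xi_m)}{r(\xi_0)}\cdot\frac{e^{-\gamma(U_m-t)}}{r(\xi_m)},
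\]
and the first two factors form the density that defines $\tP$.
\end{proof}

\begin{lemma}\label{Lem_Limit}
Under $\tP$ there are a random variable $\zeta\geq1$ with all moments finite, a random linear form $\ell$ on $E^\perp$ with $\ell(v_0)=1$, and a random vector $T\in E$ with the following properties. None of them depends on $f$. The numbers $a_j=\ell(z_j)/|z_0|$, $j\in\mathbb Z$, satisfy $\sum_j|a_j|\leq C\zeta\max_j|a_j|<\infty$. Put $Z=\sum_ja_j$ and
\[
Y(\xi,x)=\frac{q_\infty(-T)\,e^{-\gamma x}}{r(\xi)\sum_j|a_j|^p}\int_{E'}f(y+e^xZv')\,dy,\qquad\xi=(E',v')\in\cX.
\]
Then, with $c_1=\frac12\min(1,\gamma)$,
\begin{equation}\label{Y_Bound}
|Y_{m,N}(x)|+|Y(\xi,x)|\leq C_f\,\zeta^pe^{-2c_1|x|},
\end{equation}
and
\begin{equation}\label{Y_Conv}
\sup_{m,N\geq R}\ \sup_x\ e^{c_1|x|}\,|Y_{m,N}(x)-Y(\xi_m,x)|\longrightarrow0\quad\text{in }L^2(\tP)\text{ as }R\to\infty.
\end{equation}
\end{lemma}

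\begin{proof}
\textit{Uniform bounds.} Put $c_j^*=\sup_{m\geq\max(0,-j)}|c_{m,j}|$ and $D_i=\sup_{m\geq i}\sigma_{k+1}(G_mG_i^{-1})e^{S_i-S_m}$. We have $c_0^*=1$. For $i\geq1$, \eqref{Geom2} gives
\[
c_i^*\leq\frac{CD_0\,\|\Pi_i\|\,|Q_{i+1}|}{|z_0|},\qquad c_{-i}^*\leq\frac{CD_i\,e^{-S_i}|Q_i'|}{|z_0|}.
\]
Take $a>0$ small. By Lemma \ref{Lem_Tilt}(ii), \eqref{Dens_z0} and \eqref{Product_Dom}, the $a$-th moments of $D_i$, $|Q_{i+1}|$, $|Q_i'|$ and $1/|z_0|$ are bounded. Those of $\|\Pi_i\|$ and $e^{-S_i}$ decay exponentially, by $\Lambda_0(a)<0$ and Lemma \ref{Lem_Tilt}(i). H\"older's inequality gives $\tE(c_j^*)^{a/4}\leq Ce^{-c|j|}$.

Hence there is $c_2>0$ such that the least integer $\zeta\geq1$ with $c_j^*\leq e^{-c_2|j|}$ for all $|j|\geq\zeta$ has an exponential tail. In particular $\sum_jc_j^*<\infty$. Since $|c_{m,0}|=1$, we have for the indices $-m\leq j<N$
\begin{equation}\label{l1_linf}
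\sum_j|c_{m,j}|\leq C\zeta\max_j|c_{m,j}|.
\end{equation}
The integral in $Y_{m,N}(x)$ is bounded by $C_f$. Since $E_m\subset L_k$, it vanishes unless $e^x\sum_j|c_{m,j}|\geq\dist(\supp f,L_k)$. In that case, \eqref{l1_linf} gives
\[
\Big(\sum_j|c_{m,j}|^p\Big)^{-1}\leq\min(1,C_f\zeta^pe^{px}).
\]
As $p=\gamma+1$, this proves \eqref{Y_Bound} for $Y_{m,N}$.

\textit{Convergence.} For $z\in E^\perp$, write $e^{-S_m}\bar G_mz=\ell_m(z)v_m+y_m$ with $y_m\perp v_m$. Then
\begin{gather*}
|y_m|=e^{-2S_m}|\bar G_mz\wedge\bar G_mv_0|\leq CD_0^2\Delta(G_m)|z|,\\
|\ell_{m+1}(z)-\ell_m(z)|\leq\|M_{m+1}'\|\,e^{S_m-S_{m+1}}|y_m|.
\end{gather*}
By Lemma \ref{Lem_Tilt}(iii), both quantities decay exponentially, almost surely. So $\ell_m$ converges to a linear form $\ell$ with $\ell(v_0)=1$, and $c_{m,j}-a_jv_m\to0$ for each $j$. In particular $|a_j|\leq c_j^*$ and $a_0=1$. Hence \eqref{l1_linf} also holds for $(a_j)$, and \eqref{Y_Bound} holds for $Y$. By dominated convergence, as $m,N\to\infty$,
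\[
\sum_jc_{m,j}-Zv_m\to0,\qquad\sum_j|c_{m,j}|^p\to\sum_j|a_j|^p.
\]

Lemma \ref{Lem_Geom} and \eqref{Dom} give $\|(G_i|_E)^{-1}\|\leq C\theta^ie^{-S_i}$. Therefore $e^{U_m}\|(G_m|_E)^{-1}\|\to0$. Also, the sum of the norms of all terms in \eqref{Def_T} is at most
\[
C\sum_{i\geq1}\theta^ie^{-S_i}\Big(|Q_i'|+\|M_i'\|\,e^{U_{i-1}}\sum_jc_j^*\Big),
\]
which is finite by Lemma \ref{Lem_Tilt}(iii). Thus $T_{m,N}\to T:=T_{\infty,\infty}$, and the double series converges absolutely.

The functions $f$ and $q_\infty$ are uniformly continuous, and $q_N\to q_\infty$ uniformly. So $Y_{m,N}(x)-Y(\xi_m,x)\to0$ almost surely, locally uniformly in $x$. Together with \eqref{Y_Bound}, this proves \eqref{Y_Conv}.
\end{proof}

We shall use the sums
\[
\Sigma_t=\sum_{m\geq0}e^{-c_1|U_m-t|},\qquad\Sigma_t^\ee=\sum_{|m-\rho t|>\ee t}e^{-c_1|U_m-t|}.
\]
By Lemma \ref{Lem_Tilt}, $\Sigma_t$ is bounded in $L^2(\tP)$ and $U_m/m\to1/\rho$. The latter implies $\Sigma_t^\ee\to0$ almost surely. By uniform integrability,
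\begin{equation}\label{Sigma}
\sup_t\tE\,\Sigma_t^2<\infty,\qquad\lim_{t\to\infty}\tE[\zeta^p\Sigma_t^\ee]=0\quad\text{for each }\ee>0.
\end{equation}

\begin{proposition}\label{Prop_Main}
\begin{enumerate}
\item[(i)] If $A$ is $k$-separated, then for all $u,R>0$ and $1\leq n\leq\infty$,
\[
\PP(V_n\in uA)\leq C_Au^{-\alpha},\qquad\PP(V_n\in uA,\ |V_n|\geq Ru)\leq C_A(Ru)^{-\alpha}.
\]
\item[(ii)] There is a measure $\eta$ of the form \eqref{Form_eta} with the following property. Let $u\to\infty$ and $n/\log u\to\beta\in[0,\infty]$, where $n=\infty$ is allowed. Then $u^\alpha\PP(V_n\in u\,\cdot)$ converges vaguely on $\R^d\setminus L_k$, to $0$ if $\beta<\rho$ and to $\eta$ if $\beta>\rho$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) Lemma \ref{Lem_Rep}, \eqref{Y_Bound} and \eqref{Sigma} give $|\EE f(V_n/u)|\leq C_fu^{-\alpha}$. For small $c$, the set $A\cap\{|x|\geq R\}$ is covered by the sets $2^jRA_0$, $j\geq0$, where
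\begin{equation}\label{Def_A0}
A_0=\{x:1\leq|x|\leq2,\ \dist(x,L_k)\geq c\}.
\end{equation}
Summing over $j$ gives the second bound. The first follows because $A$ is bounded away from the origin.

(ii) If $\beta<\rho$, then $u^\alpha|\EE f(V_n/u)|\leq C_f\tE[\zeta^p\Sigma_t^\ee]\to0$ for small $\ee$. Let $\beta>\rho$. For small $\ee$, both $m$ and $n-m$ tend to infinity uniformly in $|m-\rho t|\leq\ee t$. Lemma \ref{Lem_Rep}, \eqref{Y_Bound}, \eqref{Y_Conv} and \eqref{Sigma} then give
\[
u^\alpha\,\EE f(V_n/u)=\tE\sum_{m\geq0}Y(\xi_m,U_m-t)+o(1).
\]

By Lemma \ref{Lem_Renewal} and martingale convergence, $\varpi_{\xi_m}$ converges weakly, almost surely, to a stationary measure $\varpi_\infty$ with mass in $[\rho,C]$. We claim that
\begin{equation}\label{Key_Renewal}
\lim_{t\to\infty}\tE\sum_{m\geq0}Y(\xi_m,U_m-t)=\tE\int_\cX\int_\R Y(\xi,x)\,dx\,\varpi_\infty(d\xi).
\end{equation}
Let $\mathcal C$ be the separable Banach space of functions $e^{-c_1|x|}\Phi(\xi,x)$ with $\Phi\in C_0(\cX\times\R)$, normed by $\|\Phi\|_\infty$. Our function $Y$ belongs to $L^2(\tP;\mathcal C)$. By \eqref{Sigma}, the expectations on both sides of \eqref{Key_Renewal} are linear functionals on this space, bounded uniformly in $t$.

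It therefore suffices to check \eqref{Key_Renewal} for functions $Z'\varphi(\xi)\psi(x)$, where $\varphi\in C(\cX)$, $\psi\in C_c(\R)$, and $Z'$ is a bounded function of the unprimed sequence and of finitely many primed pairs, say the first $l$. Such functions span a dense subspace. For them the terms with $m<l$ vanish in the limit. The Markov property at time $l$, Lemma \ref{Lem_Renewal} and dominated convergence give the limit
\[
\tE[Z'\varpi_{\xi_l}(\varphi)]\int\psi(x)\,dx=\tE[Z'\varpi_\infty(\varphi)]\int\psi(x)\,dx.
\]
This proves \eqref{Key_Renewal}.

If $Z=0$, then $Y=0$. Otherwise substitute $a=e^x|Z|$. The right side of \eqref{Key_Renewal} takes the form \eqref{Form_eta}, with
\begin{equation}\label{Def_theta}
\vartheta(\varphi)=\tE\bigg[\frac{q_\infty(-T)\,|Z|^\gamma}{\sum_j|a_j|^p}\int_\cX\frac{\varphi(E',\sgn(Z)v')}{r(E',v')}\,\varpi_\infty(dE',dv')\bigg].
\end{equation}
This measure is finite, because $|Z|^\gamma/\sum_j|a_j|^p\leq C\zeta^\gamma$.
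\end{proof}

\subsection{End of the proof of Theorem \ref{Thm_Tail}}

\textit{Convergence.} Spheres are $\eta$-null by \eqref{Form_eta}. So Proposition \ref{Prop_Main} and the portmanteau theorem show that, for $\beta>\rho$ and $k$-separated $A$,
\begin{equation}\label{Portmanteau}
\eta(A^\circ)\leq\liminf u^\alpha\PP(V_n\in uA)\leq\limsup u^\alpha\PP(V_n\in uA)\leq\eta(\bar A)<\infty.
\end{equation}
The choice $n=\infty$ gives \eqref{Tail}.

\textit{Support.} Let $\cK=\sigma(\bM,(M_i')_{i\geq1},v_0)$. Both $\ell$ and $\varpi_\infty$ are $\cK$-measurable. Under $\tP$ and given $\cK$, the variables $|z_0|$, $Q_j$ $(j\geq2)$ and $Q_i'$ $(i\geq1)$ are independent. Each has $0$ in its support, by \ref{A3} and \eqref{Dens_z0}. The vector
\[
\Xi=\big(|z_0|,\ T,\ V-Q_1,\ |z_0|Z\big)
\]
is an absolutely convergent sum of $\cK$-measurable linear images of these variables. Hence the conditional support of $\Xi$ contains that of the summand belonging to $Q_2$. The last coordinate of this summand is $\ell((M_1Q_2)^E)$, a non-zero linear form in $Q_2$. The support of $Q_2$ contains a neighborhood of $0$. So both events
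\[
\Omega_\pm=\big\{\max(|z_0|,|T|,|V-Q_1|)<c_0/4,\ \pm Z>0\big\}
\]
have positive conditional probability given $\cK$.

On $\Omega_\pm$ we have $q_1(-T-\pi_E(V-Q_1))>0$, by \ref{A3}. By \eqref{Def_qN}, $q_\infty(-T)$ is the conditional expectation of this variable given $\cH$ and the primed sequence. Thus $q_\infty(-T)>0$ almost surely on $\Omega_\pm$.

By \eqref{Def_theta}, $\supp\vartheta$ is therefore the union of the support of the stationary measure $\tE\varpi_\infty$ and its image under $v\mapsto-v$. By Lemma \ref{Lem_Tilt}(iv), the half-planes $E'+\R_+v'$ with $(E',v')\in\supp\vartheta$ have union $L_{k+1}$. Now \eqref{Form_eta} gives $\supp\eta=L_{k+1}\setminus L_k$.

\textit{The case $\alpha=\infty$.} By the covering argument in Proposition \ref{Prop_Main}, it is enough to treat the set $A_0$ of \eqref{Def_A0}. Define $E$ and $z_m$ as before. If $V\in uA_0$, then for some $m\geq0$,
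\[
|V|\leq2u\qquad\text{and}\qquad|z_m|\geq cu/(m+1)^2.
\]
Condition on everything except $Q_{m+1}$. Write $Q_{m+1}=e+z$, with $e\in\Pi_m^{-1}E$ and $z$ orthogonal to this subspace, which belongs to $\cL_k$. By Lemma \ref{Lem_Geom}, the second inequality forces $|z|\geq cu/((m+1)^2\sigma_{k+1}(\Pi_m))$. For each $z$, the first inequality confines $e$ to a set of volume at most $Cu^k/\|\wedge^k\Pi_m\|$. By \ref{A3}, for every $s>0$,
\[
\PP(V\in uA_0)\leq C_su^{-s}\sum_{m\geq0}(m+1)^{2(s+k)}\,\EE W_s(\Pi_m).
\]
The series converges because $\Lambda(s)<0$. \qed

\section{Proof of Theorem \ref{Thm_Complete}}

Condition \ref{A2} holds because $K$ has interior. Let $\Gamma^\circ\subset\Gamma$ be the open semigroup generated by the interior of $K$. Fix $j\in\{1,\dots,d-1\}\setminus\Theta$. We first show that the lack of domination at $j$ is seen by a single matrix.

\begin{lemma}\label{Lem_Equal}
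There is $g\in\Gamma^\circ$ with $\lambda_j(g)=\lambda_{j+1}(g)$.
\end{lemma}

\begin{proof}
Suppose not. Choose $\delta\in(0,1)$ such that $OOK_0$ lies in the interior of $K$, where $O=\{R:\|R-I\|\leq\delta\}$. Let $g=g_n\cdots g_1$ with $g_i\in OK_0$, and let $F$ be the $g$-invariant subspace belonging to its $j$ largest eigenvalues. For $a\in[1-\delta,1]$, put
\[
R_i=I-(1-a)\pi_{g_i\cdots g_1F}\in O.
\]
The matrix $R_ng_n\cdots R_1g_1$ belongs to $\Gamma^\circ$. It acts as $a^ng$ on $F$ and as $g$ on $\R^d/F$. By our supposition, $a^n\lambda_j(g)\neq\lambda_{j+1}(g)$ for all such $a$. Hence
\begin{equation}\label{Eigen_Gap}
\lambda_{j+1}(g)\leq(1-\delta)^n\lambda_j(g),\qquad g\in(OK_0)^n.
\end{equation}

By Burnside's theorem, the matrices $\wedge^iR$, $R\in GL_d(\R)$, span all operators on $\wedge^i\R^d$. So for non-zero operators $B$ and $B'$, the polynomial $R\mapsto\tr((\wedge^{j-1}R)B)\,\tr((\wedge^{j+1}R)B')$ is non-zero. By compactness, its maximum modulus on $O$ is at least $c\|B\|\|B'\|$.

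Given $g\in K_0^n$, apply this with $B=\wedge^{j-1}g$ and $B'=\wedge^{j+1}g$, and let $R\in O$ attain the maximum. Denoting the spectral radius by $\varrho$, we obtain
\[
\frac{\sigma_{j+1}(g)}{\sigma_j(g)}=\frac{\|\wedge^{j-1}g\|\,\|\wedge^{j+1}g\|}{\|\wedge^jg\|^2}
\leq C\,\frac{\varrho(\wedge^{j-1}(Rg))\,\varrho(\wedge^{j+1}(Rg))}{\varrho(\wedge^j(Rg))^2}
=C\,\frac{\lambda_{j+1}(Rg)}{\lambda_j(Rg)}.
\]
By \eqref{Eigen_Gap}, this is at most $C(1-\delta)^n$. Since $K_0$ is compact, we get $j\in\Theta(K_0)=\Theta$, a contradiction.
\end{proof}

Call the \emph{$j$-circle} of a complete flag $x=(x_0,\dots,x_d)$ the set of flags that differ from $x$ at most in dimension $j$.

\begin{lemma}\label{Lem_Circle}
The set $\cF$ contains the $j$-circle of each of its flags.
\end{lemma}

\begin{proof}
Take $g$ from Lemma \ref{Lem_Equal}. Perturb the arguments of its non-real eigenvalues to rational multiples of $\pi$, keeping all moduli fixed, and pass to a power. This gives an element of $\Gamma^\circ$ with positive eigenvalues, of which the $j$-th and the $(j+1)$-th are equal. Put it in upper triangular form with non-increasing diagonal. Perturb first the other diagonal entries, and then the diagonal $2\times2$ block in positions $j,j+1$. We obtain $h\in\Gamma^\circ$ such that $\lambda_i(h)>\lambda_{i+1}(h)$ for all $i\neq j$, and such that, on the invariant plane $P$ belonging to positions $j,j+1$, it is conjugate to a multiple of an irrational rotation.

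For $i\neq j$, let $\R^d=y_i\oplus y_i^-$ be the $h$-invariant splitting that separates the $i$ largest eigenvalues from the others. The set $\cF$ is Zariski dense by \ref{A2}, so it contains a flag $x$ with $x_i\cap y_i^-=\{0\}$ for all $i\neq j$. Then $h^nx_i\to y_i$ for these $i$.

We can write $x_j=x_{j-1}\oplus\R w$ with $w\in y_{j-1}^-\setminus y_{j+1}^-$. The lines $\R h^nw$ accumulate at every line of $P$. Hence the flags $h^nx$ accumulate at every point of one $j$-circle, and this circle lies in $\cF$. The set of flags whose $j$-circle lies in $\cF$ is thus non-empty. It is also closed and $\Gamma$-invariant, so it equals $\cF$ by (F1).
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm_Complete}]
Let $k<k'$ be consecutive elements of $\Theta\cup\{d\}$, and let $x\in\cF$. Consider a flag that differs from $x$ only in dimensions strictly between $k$ and $k'$. By the Bruhat decomposition in $x_{k'}/x_k$, it can be reached from $x$ by finitely many changes of a single subspace in those dimensions. By Lemma \ref{Lem_Circle}, it belongs to $\cF$.

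So every $(k+1)$-dimensional subspace between $x_k$ and $x_{k'}$ belongs to $\cL_{k+1}$, and $x_{k'}\subset L_{k+1}$. Hence $L_{k+1}=L_{k'}$. The sets $L_{k'}\setminus L_k$ partition $\R^d\setminus\{0\}$, which proves the theorem.
\end{proof}

\section{Proof of Theorems \ref{Thm_Passage} and \ref{Thm_LLT}}

We keep the notation of Section 2, and write $\tau=\tau_u^A$, $\rho'=\rho_k'$ and $t=\log u$. The additional ingredient is the size of $\|\Pi_{n-1}\|$ on the event $\{V_n\in uA\}$.

Under \ref{A1} and \ref{A2}, Le Page's large deviation estimate \cite[Part A, Chapter V]{BL85} states that, for each $\ee>0$,
\[
\sup_{|y|=1}\PP\big(\big|\log|\Pi_N^{\mathrm T}y|-N\chi\big|>\ee N\big)\leq Ce^{-cN}.
\]
For every $g$ there is a unit vector $y$ such that $|\Pi_N^{\mathrm T}y|\leq\|g\Pi_N\|/\|g\|\leq\|\Pi_N\|$. Therefore
\begin{equation}\label{LePage}
\sup_{g\in GL_d(\R)}\PP\big(\big|\log\|g\Pi_N\|-\log\|g\|-N\chi\big|>\ee N\big)\leq Ce^{-cN}.
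\end{equation}

\begin{lemma}\label{Lem_Norm}
If $n/t\to\beta\in(\rho,\infty)$, then for each $\ee>0$,
\[
\PP\Big(V_n\in uA,\ \Big|\frac{\log\|\Pi_{n-1}\|}t-1-|\chi|(\rho'-\beta)\Big|>\ee\Big)=o(u^{-\alpha}).
\]
\end{lemma}

\begin{proof}
By Proposition \ref{Prop_Main}(i), we may replace $\one_A$ by a nonnegative function $f\in C_c(\R^d\setminus L_k)$. Apply Lemma \ref{Lem_Rep}, with $\cD$ given by the condition on $\|\Pi_{n-1}\|$. The event $\cD_m$ is the same condition on $\|G_m\Pi_{n-1-m}\|$. By \eqref{Y_Bound}, for $\delta>0$,
\begin{equation}\label{Norm_Split}
u^\alpha\,\EE[f(V_n/u);\,\bM\in\cD]\leq C\,\tE[\zeta^p\Sigma_t^\delta]+C\,\tE\Big[\zeta^p\Sigma_t;\bigcup_{|m-\rho t|\leq\delta t}\cD_m\Big].
\end{equation}

Take $\delta$ small, so that $m$ and $N=n-1-m$ are at least $ct$ in this union. By Lemma \ref{Lem_Tilt}(iii), $\log\|G_m\|=m\chi_{k,1}+o(t)$ almost surely, uniformly in these $m$. By \eqref{Product_Dom} and \eqref{LePage}, outside a set of $\tP$-measure at most $Cte^{-ct}$, all these $m$ satisfy
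\[
\big|\log\|G_m\Pi_N\|-\log\|G_m\|-N\chi\big|\leq\delta N.
\]
By \eqref{Def_rho}, $\rho\chi_{k,1}+(\beta-\rho)\chi=1+|\chi|(\rho'-\beta)$. So if $\delta$ is small compared with $\ee$, the $\tP$-measure of the union tends to zero. Both terms in \eqref{Norm_Split} then tend to zero, by \eqref{Sigma} and the Cauchy--Schwarz inequality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm_LLT}]
We always have $\PP(\tau=n)\leq\PP(V_n\in uA)$. By Proposition \ref{Prop_Main}, this settles the case $\beta<\rho$. By \eqref{Portmanteau}, it also gives the upper bound when $\rho<\beta<\rho'$.

\textit{Lower bound for $\rho<\beta<\rho'$.} Choose $0<\ee<|\chi|(\rho'-\beta)$ and $R>0$. The event $\{|V_n|\leq Ru\}$ confines $Q_n$ to a slab of width $2Ru/\|\Pi_{n-1}\|$, determined by the first $n-1$ pairs. By \ref{A3}, its conditional probability given these pairs is at most $CRu/\|\Pi_{n-1}\|$. Hence
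\begin{align*}
\PP(V_n\in uA,\ \tau<n)\leq{}&\PP(V_n\in uA,\ |V_n|>Ru)+\PP(V_n\in uA,\ \|\Pi_{n-1}\|<u^{1+\ee})\\
&+CRu^{-\ee}\sum_{j<n}\PP(V_j\in uA).
\end{align*}
By Proposition \ref{Prop_Main}(i) and Lemma \ref{Lem_Norm}, the right side is at most $(CR^{-\alpha}+o(1))u^{-\alpha}$. Letting $R\to\infty$, we get $\PP(\tau=n)=\PP(V_n\in uA)+o(u^{-\alpha})$. Now \eqref{Portmanteau} gives the limit $\eta(A)$.

\textit{The case $\beta>\rho'$.} Choose $0<\ee<|\chi|(\beta-\rho')$. For $\delta>0$, let $A_\delta=\{x\in\bar A:\dist(x,\partial A)\leq\delta\}$. If $\tau=n$ and $|V_n-V_{n-1}|\leq\delta u$, then $V_n\in uA_\delta$. Thus
\[
\PP(\tau=n)\leq\PP(V_n\in uA_\delta)+\PP(V_n\in uA,\ \|\Pi_{n-1}\|>u^{1-\ee})+\PP(|Q_1|>\delta u^\ee).
\]
The last two terms are $o(u^{-\alpha})$, by Lemma \ref{Lem_Norm} and \ref{A3}. The set $A_\delta$ is closed and $k$-separated, so \eqref{Portmanteau} gives $\limsup u^\alpha\PP(\tau=n)\leq\eta(A_\delta)$. As $\delta\to0$, this bound decreases to $\eta(\partial A)=0$.
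\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm_Passage}]
By Proposition \ref{Prop_Main}(i), $u^\alpha\PP(\tau=n)$ is bounded uniformly in $u$ and $n$. Theorem \ref{Thm_LLT} and dominated convergence give, for $0\leq\beta<\infty$,
\begin{equation}\label{Integrated}
\frac{u^\alpha}t\,\PP(\tau\leq\beta t)=\int_0^\beta u^\alpha\,\PP(\tau=\lceil st\rceil)\,ds+o(1)\longrightarrow\eta(A)\int_0^\beta\one_{[\rho,\rho']}(s)\,ds.
\end{equation}

It remains to rule out very late passage. Choose $\delta>0$ such that the closed $\delta$-neighborhood $A'$ of $A$ is $k$-separated. Then
\[
\PP(\beta t<\tau<\infty)\leq\PP(V\in uA')+\PP\Big(\sum_{j>\beta t}|\Pi_jQ_{j+1}|>\delta u\Big).
\]
The first term is $O(u^{-\alpha})$. For the second, take $a\in(0,1)$ with $\Lambda_0(a)<0$. Markov's inequality with exponent $a$ bounds it by $Ce^{-c\beta t}$, where $c$ does not depend on $\beta$. For large $\beta$ we therefore have $\PP(\beta t<\tau<\infty)=O(u^{-\alpha})=o(u^{-\alpha}t)$. Together with \eqref{Integrated}, this gives the asymptotic of $\PP(\tau<\infty)$ and the uniform limit law.
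\end{proof}

\end{document}
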